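\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ino}{\int_{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lm}{\lambda}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fbi}{\mathbf{(F)}_{I}}
\newcommand{\prl}{\mathbf{(P)}_{\lambda}}
\newcommand{\mfb}{\mathbf{(M)}_{\beta}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp uniqueness criterion for free boundary problems]{A sharp uniqueness criterion for free boundary problems in plasma physics with large exponent}
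\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Berestycki--Brezis free boundary problem $-\Delta v=v_+^p$ with prescribed current on an arbitrary smooth bounded planar domain. For all large $p$ we prove that three properties are equivalent: the variational solution is unique for every current; the stable branch issuing from zero current reaches vanishing boundary density; the domain is of first kind in the sense of Onsager's vortex theory. On every other domain a first order phase transition occurs, and we compute its location and its energy jump. No convexity, symmetry, topological or genericity assumption is made. For large exponents in the plane, this solves a problem posed by Bartolucci, Hu, Jevnikar and Yang.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\om\subset\R^2$ be a bounded domain of class $C^4$ with $|\om|=1$. Given $p>1$ and $I>0$, we look for a function $v$ and a constant $\gamma$ such that
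$$
-\Delta v=(v)_+^p\ \text{ in }\om,\qquad v=\gamma\ \text{ on }\pa\om,\qquad -\int_{\pa\om}\frac{\pa v}{\pa\nu}=I. \eqno{\fbi}
$$
This is the large aspect ratio model of a Tokamak equilibrium with cross section $\om$ and total current $I$ (\cite{BeBr,Te}). The plasma fills $\{v>0\}$, and it is detached from the wall exactly when $\gamma<0$. Setting $I=\lm^{\frac{p}{p-1}}$ and $v=\lm^{\frac1{p-1}}(\al+\lm\psi)$, we obtain the dual problem
$$
-\Delta\psi=\rho:=(\al+\lm\psi)_+^p\ \text{ in }\om,\qquad \psi=0\ \text{ on }\pa\om,\qquad \ino\rho=1, \eqno{\prl}
$$
where $\lm\ge0$ is given and $(\al,\psi)$ is unknown. We allow $\al$ to have either sign. Let
$$
G(x,x')=-\frac1{2\pi}\log|x-x'|+g(x,x'),\qquad \tau(x)=g(x,x),
$$
be the Green and Robin functions of $\om$, and put $G[\rho]=\ino G(\cdot,x')\rho(x')dx'$. The energy, the free energy and the (negative) entropy of a probability density are
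$$
\EE(\rho)=\frac12\ino\rho\,G[\rho],\qquad J_\lm(\rho)=\frac{p}{p+1}\ino\rho^{1+\frac1p}-\lm\EE(\rho),\qquad S(\rho)=\ino\rho\log\rho .
$$
For a solution we write $E=\EE(\rho)$ and $V=p\lm(\al+\lm\psi)_+^{p-1}$.

\medskip
\noindent{\bf Definition.} {\it A solution of $\prl$ is positive if $\al>0$. It is variational if $\rho$ minimizes $J_\lm$ among probability densities. It is stable if
\begin{equation}\label{stab}
\ino|\nabla\phi|^2\ge\min_{c\in\R}\ino V(\phi-c)^2\qquad\text{for all }\phi\in H^1_0(\om),
\end{equation}
and strictly stable if the inequality is strict for $\phi\not\equiv0$.}
\medskip

Strict stability is the condition $\sigma_1>0$ of \cite{BHJY,BJ}. Variational solutions exist for every $\lm$ (\cite{BeBr}), and they are positive exactly for $\lm$ below a threshold $\lm^{**}(\om,p)$, see \cite[Theorem A]{BHJY}. The question of their uniqueness goes back to \cite{BeBr}. On general domains the following is known, where $\Lambda(\om,t)=\inf_{w\in H^1_0(\om)\setminus\{0\}}\|\nabla w\|_2^2/\|w\|_t^2$.

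\medskip
\noindent{\bf Theorem A.} (\cite{BJ,BJWW}) {\it For $\lm\le\frac1p\Lambda(\om,2p)$ problem $\prl$ has exactly one solution. These solutions are strictly stable and form a curve along which $\al$ decreases and $E$ increases.}
\medskip

Let $[0,\lm_1)$ be the largest interval to which this curve extends as a curve of positive, strictly stable solutions, and let $\al_{\lm_1}$ be the limit of $\al$ as $\lm\nearrow\lm_1$. Bartolucci, Hu, Jevnikar and Yang \cite{BHJY} proved a generic alternative for its continuation. If $\al_{\lm_1}=0$, the diagram is monotone as on the disk, which is their case $(i)$. Otherwise the curve passes through a degenerate solution and may bend. They pose the problem of deciding for which domains $\al_{\lm_1}=0$ (\cite[Remark 1.5]{BHJY}). They also obtain a monotone branch under the following unverified hypothesis.

\medskip
\noindent{\bf (H)} {\it There is a path connected set of positive variational solutions $(\lm,\al,\psi)$ whose projection on the $\lm$ axis is $[0,\lm^{**}(\om,p))$.}
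\medskip

We settle these questions for large $p$. The answer is expressed through the mean field equation
$$
-\Delta\psi=\rho:=\frac{e^{\be\psi}}{\ino e^{\be\psi}}\ \text{ in }\om,\qquad\psi=0\ \text{ on }\pa\om, \eqno{\mfb}
$$
for which stability means \eqref{stab} with $V=\be\rho$. The following terminology originates in \cite{CLMP}.

\medskip
\noindent{\bf Definition.} {\it $\om$ is of first kind if $\mathbf{(M)}_{8\pi}$ has no solution, and of second kind otherwise.}
\medskip

Disks are of first kind, as are many nonconvex and multiply connected domains. Annuli and sufficiently elongated convex domains are of second kind. The kind of a domain can be read off from its Green function. We refer to \cite{BDM,BL,BM,CLMP,CCL} for these facts. What we use is the following.

\medskip
\noindent{\bf Theorem B.} (\cite{Su,CCL,BL}, see also \cite{BM}) {\it
\begin{itemize}
\item[1.] $\mfb$ has exactly one solution $(\psi_\be,\rho_\be)$ for $0\le\be<8\pi$, and at most one for $\be=8\pi$. At each of these solutions the linearized problem has only the trivial solution.
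\item[2.] If $\om$ is of first kind, then $\tau$ has a unique maximum point $q$, which is nondegenerate, and $\rho_\be\rightharpoonup\delta_q$ as $\be\nearrow8\pi$.
\item[3.] If $\om$ is of second kind, then the critical Moser--Trudinger level is strictly better than the concentration level, that is,
$$
\Theta(\om):=\Big(-1-\log\pi-4\pi\max_\om\tau\Big)-\Big(S(\rho_{8\pi})-8\pi\EE(\rho_{8\pi})\Big)>0 .
$$
\end{itemize}}

Our main result covers all currents, including those for which a free boundary is present.

\begin{theorem}\label{th1}
Let $\om$ be of first kind. There is $p_0(\om)$ such that for every $p\ge p_0(\om)$ the following holds.

$(a)$ For every $\lm\ge0$, problem $\prl$ has exactly one variational solution $(\al_\lm,\psi_\lm)$, and this solution is strictly stable.

$(b)$ The map $\lm\mapsto(\al_\lm,\psi_\lm)$ is $C^1$ on $[0,+\infty)$, and real analytic where $\al_\lm>0$. Along it $\al_\lm$ is strictly decreasing and $E_\lm$ is strictly increasing.

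$(c)$ $\al_{\lm_1}=0$, $\lm_1=\lm^{**}(\om,p)$, and {\bf(H)} holds.
\end{theorem}

On all the remaining domains the picture is the opposite one.

\begin{theorem}\label{th2}
Let $\om$ be of second kind. There is $p_0(\om)$ such that for every $p\ge p_0(\om)$ the following holds.

$(a)$ $\al_{\lm_1}>0$ and {\bf(H)} fails. In fact $\al_{\lm_1}\to1$ as $p\to+\infty$.

$(b)$ There is $\lm_c\in(0,\lm_1)$ such that the variational solution is unique for $\lm<\lm_c$, while for $\lm=\lm_c$ there are two positive variational solutions with energies $E^-<E^+$. As $p\to+\infty$,
$$
p\lm_c=8\pi\Big(1+\sqrt{\tfrac{2\Theta(\om)}{p}}+o\big(p^{-\frac12}\big)\Big),\qquad E^-\to\EE(\rho_{8\pi}),\qquad E^+=\frac{1+o(1)}{8\pi}\sqrt{2\Theta(\om)\,p}.
$$
\end{theorem}

\begin{corollary}\label{cor}
For any $\om$ and any $p\ge p_0(\om)$ the following are equivalent: $\om$ is of first kind; $\al_{\lm_1}=0$; {\bf(H)} holds; $\fbi$ has a unique variational solution for every $I>0$.
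\end{corollary}

The two cases cannot be distinguished at leading order, since the limiting diagram is the same for all domains.

\begin{theorem}\label{th3}
For any $\om$, consider variational solutions with $p\to+\infty$ and $p\lm\to\be\in[0,+\infty)$, and let $b=\max\{1,\frac{\be}{8\pi}\}$. Then
$$
\al\to b\,(1-2\log b),\qquad \frac Ep\to\frac{\log b}{8\pi}.
$$
In particular $p\lm^{**}(\om,p)\to8\pi\sqrt e$.
\end{theorem}

\begin{remark}
Since $t\Lambda(\om,t)\to8\pi e$ as $t\to+\infty$ {\rm(\cite{RW})}, the interval in Theorem A has length of order $p^{-2}$. It is therefore a fraction of order $p^{-1}$ of the range $[0,\lm^{**})$. Our results have their own limits. They are planar, $p_0(\om)$ comes from a compactness argument, and Theorem \ref{th1} does not exclude solutions which are not variational. We do not know whether Theorem \ref{th1} holds for every $p>1$.
\end{remark}

The case $\gamma=0$ of $\fbi$ is the Lane--Emden problem. Its behavior for large $p$ is described in \cite{RW,AG}, from which we take the rescaling of Section \ref{sec2}, and its nondegeneracy is studied in \cite{DGIP}. Uniqueness on convex planar domains was recently proved for all $p$ in \cite{BCDT,CLPZZ}. The use of linearized Pohozaev identities for concentrating solutions with exponential nonlinearity is also well established, see \cite{GG,BJLY}.

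The new difficulty is the transition at $p\lm\approx8\pi$, where the branch starts to concentrate at a scale $\eps$. The small parameters $\eps$ and $\frac1p$ can be in any ratio. The dilation of the bubble is an almost neutral mode, and its stability margin at $p=\infty$ tends to zero with $\eps$ at a rate which depends on $\om$. We never expand this margin. Instead we compare a solution with the exact mean field solution \emph{having the same $\eps$}. Their Pohozaev remainders differ by $O(\eps^{5/4}/p)$, whereas the homogeneity of the nonlinearity produces a stabilizing term $16\pi/p$. Thus only the \emph{sign} of the mean field margin matters, and borderline domains need no separate treatment.

\medskip
Section \ref{sec2} collects preliminary facts. Section \ref{sec3} describes stable solutions as $p\to+\infty$, and Section \ref{sec4} contains the comparison argument. Theorems \ref{th1} and \ref{th3} are proved in Section \ref{sec5}, and Theorem \ref{th2} in Section \ref{sec6}. Two computations on variational solutions are left to the Appendix.

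\section{\bf Preliminary results}\label{sec2}

From now on $p\ge30$. Let $\HH=\R\oplus H^1_0(\om)$ be the space of $H^1$ functions with constant trace, and let
$$
Q(\phi)=\ino\big(|\nabla\phi|^2-V\phi^2\big),\qquad \HH_V=\Big\{\phi\in\HH:\ino V\phi=0\Big\}.
$$
If $V\not\equiv0$, stability means that $Q\ge0$ on $\HH_V$. Hence for a stable solution
\begin{equation}\label{index}
Q\text{ is not negative definite on any two-dimensional subspace of }\HH .
\end{equation}
Constants are $Q$-orthogonal to $\HH_V$. So a stable solution which is not strictly stable admits a function
\begin{equation}\label{kernel}
\phi\in\HH_V\setminus\{0\}\qquad\text{with}\qquad-\Delta\phi=V\phi .
\end{equation}
The right hand side of \eqref{stab} is a compact quadratic form which depends continuously on $V\ge0$ in $L^\infty(\om)$. Thus stability is a closed condition and strict stability is an open one.

The next lemma is known (\cite{BJ,BJWW}). We include the short proof.

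\begin{lemma}\label{basic}
Let $p$ be fixed.

$(a)$ The solutions with $\lm$ in a compact interval form a compact set in $\R\times\R\times C^2(\overline\om)$.

$(b)$ Near a strictly stable solution, the solutions form a $C^1$ curve parametrized by $\lm$, which is real analytic where $\al>0$. Along it $E'>0$ and $\al'<-2E$ for $\lm>0$.
\end{lemma}

\begin{proof}
$(a)$ The constraint gives $\al\le1$ and bounds $\psi$ in every $L^s$, $s<\infty$. Elliptic estimates then bound $\psi$ in $C^{2,r}(\overline\om)$, and $\al\ge-\lm\max\psi$.

$(b)$ The linearization in $(\al,\psi)$ is Fredholm of index zero. For $\lm=0$ it is clearly injective. For $\lm>0$, a nonzero element $(\dot\al,\dot\psi)$ of its kernel would give a solution $\phi=\dot\al+\lm\dot\psi$ of \eqref{kernel}. So the implicit function theorem applies.

Let $\phi_1,\phi_2\in\HH_V$ be obtained from $\psi$ and $\lm\psi'$ by subtracting constants. Differentiating $\prl$ we get $\phi:=(\al+\lm\psi)'=\phi_1+\phi_2$ and $-\Delta\phi_2=\lm\rho'=V\phi$. Thus $Q(\phi_2)=\ino V\phi_1\phi_2$, and
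$$
\lm E'=\ino\psi V\phi=\ino V\phi_1^2+Q(\phi_2)>0 .
$$
Since $p\lm\rho=(\al+\lm\psi)V$, we also have $\al'+2E+\lm E'=\ino\rho\phi=\frac{\lm}pE'$.
\end{proof}

We now write $\prl$ and $\mfb$ in a common form. Let
$$
h_p(t)=\Big(1+\frac tp\Big)_+^p,\qquad h_\infty(t)=e^t,\qquad H_p(t)=\int_{-\infty}^th_p ,
$$
with the convention $\frac1\infty=0$. For a solution of $\fbi$ with $M=\max v$, put $U=p(\frac vM-1)$, $\eps^{-2}=pM^{p-1}$ and $\be=p\lm$. A solution of $\mfb$ will be called a solution with $p=\infty$. For it we put $U=\be(\psi-\max\psi)$ and $\eps^{-2}=\be\max\rho$. In both cases
\begin{equation}\label{U}
-\Delta U=W:=\eps^{-2}h_p(U)\ \text{ in }\om,\qquad\max_\om U=0,\qquad U=-L\ \text{ on }\pa\om,
\end{equation}
for a constant $L$, and $V=\eps^{-2}h_p'(U)$. We set $F=\eps^{-2}H_p(U)$ and $m=\ino W$. Then
\begin{equation}\label{dict}
W=m\rho,\qquad U+L=m\psi,\qquad\be=m^{1-\frac1p}\eps^{-\frac2p},\qquad\al=\frac\be m\Big(1-\frac Lp\Big),
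\end{equation}
the last formula being for finite $p$. For $\be=0$ we put $m=0$, $U=0$ and $\eps=+\infty$. For fixed $p$, the quantities $m$ and $\eps^{-2}$ are continuous functions of the solution.

For $t\le0$ we have $0\le e^t-h_p(t)\le t^2e^t/p$. It follows that, for $t\le0$ and $30\le p\le\infty$,
\begin{equation}\label{hp}
H_p\le h_p\le h_p'\le e^{\frac{14}{15}t},\qquad |H_p-e^t|+|h_p-e^t|+|h_p'-e^t|\le\frac Cp\,e^{\frac{14}{15}t}.
\end{equation}
In the plane, moving planes combined with the Kelvin transform apply to every nonnegative locally Lipschitz nonlinearity (\cite{DLN}). Hence the maximum points of $U$ stay at a distance from $\pa\om$ which is bounded below in terms of $\om$ only.

Finally we record the Pohozaev identities. For $X\in C_c^\infty(\om;\R^2)$ the kernel
$$
K_X(x,x')=X(x)\cdot\nabla_xG(x,x')+X(x')\cdot\nabla_{x'}G(x,x')
$$
is symmetric and bounded. Let $B_X(f_1,f_2)=\ino\ino K_X(x,x')f_1(x)f_2(x')\,dx\,dx'$.

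\begin{lemma}\label{poho}
Let $U$ solve \eqref{U}, and let $\phi\in\HH$ solve $-\Delta\phi=V\phi$. Then
\begin{align}
\tfrac12B_X(W,W)+\ino F\dv X&=0,\label{P1}\\
B_X(W,V\phi)+\ino W\phi\dv X&=0.\label{P2}
\end{align}
\end{lemma}

\begin{proof}
Integrate $\nabla F=W\nabla G[W]$ and $\nabla(W\phi)=V\phi\nabla G[W]+W\nabla G[V\phi]$ against $X$.
\end{proof}

\section{\bf Blow up analysis of stable solutions}\label{sec3}

Let $U_\infty(y)=-2\log(1+\frac{|y|^2}8)$, so that $-\Delta U_\infty=e^{U_\infty}$ and $\int_{\R^2}e^{U_\infty}=8\pi$. The next result assumes no bound on the current and no sign for $\al$.

\begin{proposition}\label{blow}
Consider stable solutions with $p_n\to+\infty$, where $p_n=\infty$ is allowed, and let $x_n$ be a maximum point of $U_n$. Along a subsequence one of the following holds.

$(a)$ $\inf\eps_n>0$. Then $\be_n$ and $m_n$ have a common limit $\be\in[0,+\infty)$, and $(\psi_n,\rho_n,V_n)\to(\psi,\rho,\be\rho)$ uniformly, where $\psi$ is a stable solution of $\mfb$. For finite $p_n$ we also have $p_n(\al_n-1)\to-\log\ino e^{\be\psi}$.

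$(b)$ $\eps_n\to0$. Then $x_n\to x_\infty\in\om$ with $\nabla\tau(x_\infty)=0$, $U_n(x_n+\eps_ny)\to U_\infty(y)$ in $C^2_{\rm loc}(\R^2)$, $m_n\to8\pi$, and
\begin{equation}\label{decay}
U_n(x)\le C-\frac{15}4\log\Big(2+\frac{|x-x_n|}{\eps_n}\Big)\ \text{ in }\om,\qquad L_n=\frac{m_n}{2\pi}\log\frac1{\eps_n}+O(1).
\end{equation}
Moreover, for large $n$ there is $\xi\in H^1_0(\om)$ with $Q_n(\xi)<0$.
\end{proposition}

\begin{proof}
$(a)$ Here $W_n$ is bounded, so $U_n=G[W_n]-\max G[W_n]$ is bounded in $C^1(\overline\om)$ and subconverges uniformly to some $U$. Hence
$$
\rho_n=\frac{h_{p_n}(U_n)}{\ino h_{p_n}(U_n)}\to\frac{e^U}{\ino e^U}\quad\text{uniformly}.
$$
The claims follow from \eqref{dict}, since $\be_n=m_n(\max\rho_n)^{1/p_n}$ and $\al_n^{p_n}=\rho_n|_{\pa\om}$.

$(b)$ Let $\widehat U_n(y)=U_n(x_n+\eps_ny)$, and let $\widehat W_n=h_{p_n}(\widehat U_n)$, extended by zero to $\R^2$. We have $\widehat U_n\le0=\widehat U_n(0)$ and $0\le-\Delta\widehat U_n\le1$. By the Harnack inequality and elliptic estimates, $\widehat U_n$ subconverges to an entire solution of $-\Delta\widehat U=e^{\widehat U}$.

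Let $\xi_R$ be the logarithmic cutoff which equals $1$ for $|y|\le R$ and $0$ for $|y|\ge R^2$. Its Dirichlet integral is $2\pi/\log R$. Thus $Q_n(\xi_R)<0$ for fixed large $R$ and all large $n$. The function $1-\xi_{R^2}$ belongs to $\HH$ and vanishes on the support of $\xi_R$. By \eqref{index} we must have $Q_n(1-\xi_{R^2})\ge0$. Since $W_n\le V_n$, this gives
$$
\int_{|y|\ge R^4}\widehat W_n\le\frac\pi{\log R}\qquad\text{for large }n .
$$
Hence $e^{\widehat U}\in L^1(\R^2)$, and $\widehat U=U_\infty$ by \cite{ChLi}. It also follows that $\widehat W_n\to e^{U_\infty}$ in $L^1(\R^2)$, so $m_n\to8\pi$.

The function $g$ is bounded above and $g(x_n,\cdot)$ is uniformly bounded. Green's formula therefore gives
$$
\widehat U_n(y)\le C+\frac1{2\pi}\int\log\frac{|y'|}{|y-y'|}\,\widehat W_n(y')\,dy' .
$$
Let $\delta=\frac\pi4$. Fix $R$ such that, for large $n$, $\widehat W_n$ has mass at least $8\pi-\delta$ in $B_R$ and at most $\delta$ outside $B_R$. Let $|y|=r\ge4R$.
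\begin{itemize}
\item The ball $B_R$ contributes at most $\frac{8\pi-\delta}{2\pi}\log\frac{2R}r$.
\item The ball $B_{r/2}(y)$ contributes at most $\frac\delta{2\pi}\log(2r)+C$, because $\widehat W_n\le1$.
\item Elsewhere the logarithm is at most $\log3$.
\end{itemize}
This proves the inequality in \eqref{decay}. The formula for $L_n=G[W_n](x_n)$ follows from it.

Finally, use \eqref{P1} with a field $X$ equal to a constant vector $e$ near $x_\infty$. Then $K_X$ is smooth near $(x_\infty,x_\infty)$, where it takes the value $e\cdot\nabla\tau(x_\infty)$. Since $W_n\rightharpoonup8\pi\delta_{x_\infty}$, and $W_n,F_n\to0$ uniformly away from $x_\infty$, we get $\nabla\tau(x_\infty)=0$.
\end{proof}

\section{\bf Comparison with the mean field branch}\label{sec4}

In this section $\om$ is of first kind and $q=0$. By Theorem B, the solutions $\psi_\be$, $0\le\be<8\pi$, form a continuous curve, which we call the \emph{mean field branch}. They are nondegenerate, hence strictly stable by continuity from $\be=0$.

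Fix $r_0>0$ such that $\overline B_{2r_0}\subset\om$ and $0$ is the only critical point of $\tau$ in $\overline B_{r_0}$. For any solution put $\kappa=\int_{B_{r_0}}\rho$.

\begin{proposition}\label{key}
There exist $\eps_0>0$ and $p_1<\infty$ with the following property. Every stable solution with $p\in[p_1,\infty]$, $\eps\le\eps_0$ and $\kappa\ge\frac12$ is strictly stable and has $\kappa>\frac12$. If $p=\infty$, it lies on the mean field branch.
\end{proposition}

It is enough to take stable solutions $U_n$ with $p_n\to+\infty$, $\eps_n\to0$ and $\kappa_n\ge\frac12$, and to prove the conclusions along a subsequence. We fix such a sequence and drop the index $n$. By Proposition \ref{blow} and the choice of $r_0$, the maximum points $x_*$ of $U$ tend to $0$. Hence $\kappa\to1$.

Along the mean field branch $\eps$ is continuous, and it tends to $0$ if and only if $\be\nearrow8\pi$. We can therefore choose a solution $U^0$ on that branch \emph{with the same value of $\eps$ as $U$}. Its data carry the superscript $0$, so that $W^0=V^0=F^0=\eps^{-2}e^{U^0}$. Proposition \ref{blow}$(b)$ applies to $U^0$ as well, and $x_*^0\to0$.

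Fix $\chi\in C_c^\infty(\om)$ with $\chi=1$ on $B_{2r_0}$. Let $A=D^2\tau(0)$, which is invertible. Since $g$ is symmetric and $\nabla\tau(0)=0$, Taylor's formula gives, for every unit vector $e$,
\begin{equation}\label{Ke}
\begin{aligned}
K_{\chi e}&=\tfrac12Ae\cdot(x+x')+O(|x|^2+|x'|^2),&\dv(\chi e)&=O(|x|^2),\\
k:=K_{\chi x}+\tfrac1{2\pi}&=O(|x|^2+|x'|^2),&\dv(\chi x)&=2+O(|x|^2).
\end{aligned}
\end{equation}
These estimates hold on all of $\om\times\om$, because the kernels are bounded.

\begin{lemma}\label{center}
$x_*=o(\eps)$ and $\ino xW=o(\eps)$. The same holds for $U^0$.
\end{lemma}

\begin{proof}
By \eqref{decay}, dominated convergence and the radial symmetry of $U_\infty$,
$$
\ino xW=mx_*+o(\eps),\qquad\ino|x|^2W=O(|x_*|^2)+o(\eps).
$$
By \eqref{P1}, \eqref{Ke} and $F\le W$, we have $A\ino xW=O(\ino|x|^2W)$. The claim follows.
\end{proof}

We may thus center all estimates at the origin. Put $d(x)=2+|x|/\eps$ and
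$$
\|\zeta\|=\sup_\om d^{-\frac18}|\zeta|,\qquad|f|_*=\sup_\om\eps^2d^{\frac{13}4}|f| .
$$
By \eqref{hp} and \eqref{decay},
\begin{equation}\label{WVF}
\begin{gathered}
0\le F\le W\le V\le C\eps^{-2}d^{-\frac72},\\
|F-\eps^{-2}e^U|+|W-\eps^{-2}e^U|+|V-\eps^{-2}e^U|\le\frac Cp\,\eps^{-2}d^{-\frac72}.
\end{gathered}
\end{equation}
Direct integration gives
\begin{equation}\label{mom}
\ino|f|\le C|f|_*,\qquad\ino|x||f|\le C\eps|f|_*,\qquad\ino|x|^2|f|\le C\eps^{\frac54}|f|_* .
\end{equation}
Together with \eqref{Ke} this yields
\begin{equation}\label{Be}
B_{\chi e}(f_1,f_2)=\frac12Ae\cdot\Big(\ino f_1\ino xf_2+\ino f_2\ino xf_1\Big)+O\big(\eps^{\frac54}|f_1|_*|f_2|_*\big).
\end{equation}
We recall from \cite[Lemma 2.3]{CL} that every entire solution of $-\Delta Z=e^{U_\infty}Z$ with $|Z|\le C(2+|y|)^{1/8}$ is a linear combination of
$$
Z_0=\frac{8-|y|^2}{8+|y|^2},\qquad Z_i=\frac{y_i}{8+|y|^2},\quad i=1,2 .
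$$
Such a solution is determined by $Z(0)$ and $\int_{\R^2}y\,e^{U_\infty}Z$.

\begin{lemma}\label{linear}
Suppose that $0\le\eps^2P\le Cd^{-7/2}$, that $\eps^2P(\eps y)\to e^{U_\infty(y)}$ locally uniformly, and that $z=o(\eps)$. Then there is $C$ such that, for large $n$, every bounded $\zeta\in\HH$ with $-\Delta\zeta=P\zeta+f$ satisfies
$$
\|\zeta\|\le C\Big(|f|_*+|\zeta(z)|+\frac1\eps\Big|\ino xP\zeta\Big|\Big).
$$
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $\|\zeta\|=1$ while the three terms on the right tend to zero. Then $\zeta(\eps y)$ subconverges locally uniformly to an entire solution $Z$ as above, with $Z(0)=0$. Dominated convergence gives $\int y\,e^{U_\infty}Z=0$, so $Z=0$. Since $\eps^2d^3|P\zeta|\le Cd^{-3/8}$, we deduce that
$$
\eta:=\sup_\om\eps^2d^3|\Delta\zeta|\to0 .
$$
As $\zeta$ is constant on $\pa\om$,
$$
\zeta(x)-\zeta(z)=-\ino\big(G(x,x')-G(z,x')\big)\Delta\zeta(x')\,dx' .
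$$
After rescaling, the terms in $\log\eps$ cancel. Moreover,
$$
\int_{\R^2}\big|\log|y-y'|\big|(2+|y'|)^{-3}dy'\le C\log(2+|y|),
$$
and the maximum principle gives
\begin{equation}\label{greg}
|g(x,x')|\le C\big(1+|\log\operatorname{dist}(x',\pa\om)|\big).
\end{equation}
Therefore $|\zeta(x)-\zeta(z)|\le C\eta\log d(x)$. This implies $\|\zeta\|\to0$, a contradiction.
\end{proof}

\begin{lemma}\label{compare}
For large $n$ we have $\|U-U^0\|\le C/p$ and
\begin{equation}\label{diff}
|W-W^0|+|V-W^0|\le\frac Cp\,\eps^{-2}d^{-\frac{27}8}.
\end{equation}
In particular, $U=U^0$ if $p=\infty$.
\end{lemma}

\begin{proof}
The function $\zeta=U-U^0\in\HH$ solves $-\Delta\zeta=W-W^0=P\zeta+f$, where
$$
P=\eps^{-2}\int_0^1e^{sU+(1-s)U^0}ds,\qquad f=W-\eps^{-2}e^U,\qquad|f|_*\le\frac Cp .
$$
The potential $P$ satisfies the assumptions of Lemma \ref{linear}. Since $\zeta(x_*)\ge0\ge\zeta(x_*^0)$, Lemma \ref{center} provides a zero $z=o(\eps)$ of $\zeta$. Put $\theta=\|\zeta\|+\frac1p$. By \eqref{WVF},
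\begin{equation}\label{theta}
|F-W^0|+|W-W^0|+|V-W^0|\le C\theta\,\eps^{-2}d^{-\frac{27}8}.
\end{equation}
Subtracting the identities \eqref{P1} for $U$ and $U^0$, we get
$$
\tfrac12B_{\chi e}(W+W^0,W-W^0)+\ino(F-W^0)\dv(\chi e)=0 .
$$
We have $\ino x(W+W^0)=o(\eps)$ and $m+m^0\to16\pi$. So \eqref{mom}, \eqref{Be} and the invertibility of $A$ give $\ino x(W-W^0)=o(\eps)\theta$. Hence
$$
\frac1\eps\Big|\ino xP\zeta\Big|\le o(1)\theta+\frac Cp .
$$
Lemma \ref{linear} now gives $\theta\le o(1)\theta+C/p$. Thus $\theta\le C/p$, and \eqref{diff} follows from \eqref{theta}.
\end{proof}

\begin{proof}[The proof of Proposition \ref{key}]
Lemma \ref{compare} settles the case $p=\infty$. So let $p$ be finite, and suppose that \eqref{kernel} has a solution $\phi$ along the sequence.

There is always a nonzero $\phi^0\in\HH$ with $-\Delta\phi^0=W^0\phi^0$. Indeed, either the Dirichlet kernel is nontrivial, or the equation can be solved with boundary value $1$. We do not require $\mu:=\ino W^0\phi^0$ to vanish. Let $c$ and $c^0$ be the boundary values of $\phi$ and $\phi^0$.

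\medskip
\noindent{\bf STEP 1: normalization.} By \eqref{P2} with $X=\chi e$, \eqref{Be} and Lemma \ref{center}, we have $\ino xV\phi=o(\eps)\|\phi\|$. Lemma \ref{linear} then gives $\|\phi\|\le C|\phi(0)|$. The same holds for $\phi^0$. We normalize
$$
\phi(0)=\phi^0(0)=1 .
$$
Then $\|\phi\|+\|\phi^0\|\le C$, and both $\phi(\eps y)$ and $\phi^0(\eps y)$ converge locally uniformly to $Z_0$.

The function $Z_0+1$ is the logarithmic potential of $e^{U_\infty}Z_0$, so $\frac1{2\pi}\int\log|y|\,e^{U_\infty}Z_0=-2$. Green's formula at the origin and dominated convergence give
\begin{equation}\label{cc}
c=-1+o(1),\qquad c^0=-1+o(1)-\mu\Big(\frac1{2\pi}\log\frac1\eps+\tau(0)\Big).
\end{equation}
Define the remainder
$$
\mathcal R=\ino\ino k(x,x')W(x)V(x')\phi(x')\,dx\,dx'+\ino W\phi\,\big(\dv(\chi x)-2\big),
$$
and define $\mathcal R^0$ in the same way from $U^0$ and $\phi^0$. Both are $O(\eps^{5/4})$, by \eqref{Ke} and \eqref{mom}. Identity \eqref{P2} with $X=\chi x$ reads
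\begin{equation}\label{RR}
\mathcal R=-2\ino W\phi,\qquad\mathcal R^0=\Big(\frac{m^0}{2\pi}-2\Big)\mu .
\end{equation}

\medskip
\noindent{\bf STEP 2: $\mathcal R^0\ge0$.} Since $m^0\to8\pi$, \eqref{RR} gives $\mu=O(\eps^{5/4})$. Hence $c^0\to-1$ by \eqref{cc}. The function $\phi^0$ is $Q^0$-orthogonal to $H^1_0(\om)$, which contains a negative direction by Proposition \ref{blow}$(b)$. As $U^0$ is stable, \eqref{index} forces
$$
0\le Q^0(\phi^0)=-c^0\mu .
$$
Thus $\mu\ge0$, and $\mathcal R^0\ge0$.

\medskip
\noindent{\bf STEP 3: $p\mathcal R\to-16\pi$.} We use $(U+p)V=pW$ and $\ino V\phi=0$ to compute
$$
\ino W(\phi-c)=\ino\nabla U\cdot\nabla\phi=\ino(U+L)V\phi=p\ino W\phi .
$$
Therefore $\mathcal R=\frac{2cm}{p-1}$. The claim follows from \eqref{cc} and $m\to8\pi$.

\medskip
\noindent{\bf STEP 4: $p(\mathcal R-\mathcal R^0)\to0$.} The function $\omega=\phi-\phi^0\in\HH$ satisfies
$$
-\Delta\omega=V\omega+(V-W^0)\phi^0,\qquad\omega(0)=0,
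$$
and $|(V-W^0)\phi^0|_*\le C/p$ by \eqref{diff}. With $\theta=\|\omega\|+\frac1p$ we have
\begin{equation}\label{diff2}
|V\phi-W^0\phi^0|_*+|W\phi-W^0\phi^0|_*\le C\theta .
\end{equation}
Subtracting the identities \eqref{P2} with $X=\chi e$, we get
$$
B_{\chi e}(W,V\phi-W^0\phi^0)+B_{\chi e}(W-W^0,W^0\phi^0)+\ino(W\phi-W^0\phi^0)\dv(\chi e)=0 .
$$
The second term is $O(\eps/p)$ and the third is $O(\eps^{5/4}\theta)$. Applying \eqref{Be} and Lemma \ref{center} to the first term, we obtain
$$
\frac1\eps\Big|\ino xV\omega\Big|\le o(1)\theta+\frac Cp .
$$
Lemma \ref{linear} gives $\theta\le C/p$. Now \eqref{Ke}, \eqref{mom}, \eqref{diff} and \eqref{diff2} show that
$$
|\mathcal R-\mathcal R^0|\le\frac{C\eps^{5/4}}p .
$$

Steps 3 and 4 give $p\mathcal R^0\to-16\pi$, which contradicts Step 2.
\end{proof}

\section{\bf The global branch on domains of first kind}\label{sec5}

Variational solutions are stable by Lemma \ref{A1}, so Proposition \ref{blow} applies to them. The next lemma holds on every domain.

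\begin{lemma}\label{var}
For a sequence of variational solutions with $p_n\to+\infty$, we have $\be\le8\pi$ in case $(a)$ of Proposition \ref{blow}, and $\tau(x_\infty)=\max_\om\tau$ in case $(b)$.
\end{lemma}

\begin{proof}
A variational solution minimizes
\begin{equation}\label{Phi}
\Phi(\rho):=(p+1)J_\lm(\rho)-p=p\Big(\ino\rho^{1+\frac1p}-1\Big)-(p+1)\lm\,\EE(\rho).
\end{equation}
In case $(a)$ we pass to the limit and find that $\rho$ minimizes $S-\be\EE$ among bounded densities. For $\be>8\pi$ this functional tends to $-\infty$ along the densities $\rho^t$ of Lemma \ref{A2}. Hence $\be\le8\pi$.

In case $(b)$, let $\bar x\ne x_\infty$ be any point of $\om$. Take disjoint balls $B_r(x_\infty)$ and $B_r(\bar x)$ compactly contained in $\om$. Let $\tilde\rho_n$ be obtained from $\rho_n$ by exchanging, by translation, its values on the two balls. This does not change $\ino\rho^{1+1/p}$, so $\EE(\tilde\rho_n)\le\EE(\rho_n)$.

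By \eqref{decay}, $\rho_n\to0$ uniformly outside $B_r(x_\infty)$, and this part contributes $o(1)$ to both energies. The logarithmic self-interaction of the remaining part is translation invariant. Therefore
$$
0\ge\EE(\tilde\rho_n)-\EE(\rho_n)\to\tfrac12\big(\tau(\bar x)-\tau(x_\infty)\big).\qedhere
$$
\end{proof}

\begin{proof}[The proof of Theorem \ref{th1}]
Take $\eps_0$ as in Proposition \ref{key}. By Theorem B we may decrease it so that $\kappa>\frac12$ at all points of the mean field branch with $\eps\le\eps_0$. For finite $p$, let $\mathcal C_p$ be the set of stable solutions $(\lm,\al,\psi)$, $\lm\ge0$, which satisfy at least one of the conditions
$$
\text{(A)}\quad\eps\ge\eps_0\ \text{ and }\ m\le8\pi,\qquad\qquad\text{(B)}\quad\eps\le\eps_0\ \text{ and }\ \kappa\ge\tfrac12 .
$$
This is a closed set, and it contains the unique solution with $\lm=0$.

\medskip
\noindent{\bf STEP 1: for large $p$, $\mathcal C_p$ is a curve over $[0,+\infty)$.} Consider elements satisfying (A) with $p_n\to+\infty$. By Proposition \ref{blow}$(a)$ they subconverge to a solution of $\mfb$ with $\be\le8\pi$. Since $\om$ is of first kind, $\be<8\pi$ and the limit lies on the mean field branch. It follows that, for large $p$, every element satisfying (A) is strictly stable, has $m<8\pi$, and has $\kappa>\frac12$ if $\eps=\eps_0$.

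By Proposition \ref{key}, for large $p$ every element satisfying (B) is strictly stable and has $\kappa>\frac12$. Those with $\eps=\eps_0$ subconverge, as $p\to+\infty$, to stable mean field solutions with $\eps=\eps_0$ and $\kappa\ge\frac12$. These limits lie on the mean field branch, again by Proposition \ref{key}. So for large $p$ such elements have $m<8\pi$.

Consequently, for large $p$, the set $\mathcal C_p$ consists of strictly stable solutions and is both open and closed in the set of all solutions. By Lemma \ref{basic}, the projection $\mathcal C_p\to[0,+\infty)$ on the $\lm$ axis is a proper local homeomorphism, hence a covering map. The fiber over $\lm=0$ is a single point, so every fiber is a single point.

\medskip
\noindent{\bf STEP 2: for large $p$, every variational solution lies in $\mathcal C_p$.} Suppose not, and take counterexamples with $p_n\to+\infty$. In case $(b)$ of Proposition \ref{blow}, Lemma \ref{var} gives $x_\infty=q$. Then $\kappa_n\to1$ and (B) holds for large $n$.

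In case $(a)$, Lemma \ref{var} shows that the limit lies on the mean field branch, so $m_n<8\pi$ for large $n$. As (A) fails, we must have $\eps_n<\eps_0$. The limit then has $\eps\le\eps_0$, hence $\kappa>\frac12$, and again (B) holds for large $n$. Both cases are contradictory.

\medskip
A variational solution exists for each $\lm$, so Steps 1 and 2 prove $(a)$. Lemma \ref{basic} gives $(b)$. Since $\al_0=1$ and $\al_\lm'<-2E_0<0$, the function $\al_\lm$ has exactly one zero. This zero is both $\lm_1$ and $\lm^{**}(\om,p)$, and the part of $\mathcal C_p$ over $[0,\lm_1)$ verifies {\bf(H)}. This proves $(c)$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th3}]
We argue along subsequences. In case $(a)$ of Proposition \ref{blow} we have $\be\le8\pi$, $\al\to1$ and $E=O(1)$, as claimed.

In case $(b)$, \eqref{dict} and $m\to8\pi$ give $\eps^{-2/p}\to\frac\be{8\pi}$. Hence $\be\ge8\pi$, and $L/p\to2\log b$ by \eqref{decay}. The limit of $\al$ follows from \eqref{dict}. Finally, $\ino\rho|U|$ is bounded by \eqref{decay}, so
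$$
E=\frac1{2m}\ino\rho\,(U+L)=\frac L{2m}+O(1).
$$
The last assertion holds because $b(1-2\log b)$ changes sign at $b=\sqrt e$.
\end{proof}

\section{\bf The phase transition on domains of second kind}\label{sec6}

\begin{proof}[The proof of Theorem \ref{th2}]
By Theorem B and the implicit function theorem, the solutions $\psi_\be$ extend to a strictly stable curve on $[0,\be_1]$ for some $\be_1\in(8\pi,9\pi)$. With $\be=p\lm$ and $a=p(\al-1)$, problem $\prl$ reads
$$
\psi=G[h_p(a+\be\psi)],\qquad\ino h_p(a+\be\psi)=1 .
$$
As $p\to+\infty$, these equations converge to $\mfb$ in $C^1$ on bounded sets of $\R\times C^0(\overline\om)$, uniformly in $\be\in[0,\be_1]$.

By the contraction principle there is $\delta>0$ with the following property. For large $p$ and every $\be\in[0,\be_1]$, exactly one solution $(a,\psi)$ lies within distance $\delta$ of $(-\log\ino e^{\be\psi_\be},\psi_\be)$. These solutions form a curve $\mathcal G_p$ which converges uniformly to the mean field curve. In particular they are positive and strictly stable for large $p$, so that $p\lm_1\ge\be_1$. The curve $\mathcal G_p$ is open and closed in the set of solutions with $p\lm\le\be_1$.

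By Proposition \ref{blow} and Lemma \ref{var}, variational solutions with $p\lm\le\be_1$ behave as follows when $p\to+\infty$:
\begin{equation}\label{dich}
\begin{aligned}
&\text{those on }\mathcal G_p\text{ satisfy }\limsup p\lm\le8\pi;\\
&\text{those not on }\mathcal G_p\text{ satisfy }\eps\to0\text{ and }\liminf p\lm\ge8\pi .
\end{aligned}
\end{equation}
In particular, for large $p$ the endpoint of $\mathcal G_p$ at $p\lm=\be_1$ is not variational.

\medskip
\noindent{\bf STEP 1: proof of $(a)$.} By Theorem \ref{th3}, $\be_1/p<\lm^{**}(\om,p)$ for large $p$. A path of variational solutions starting at $\lm=0$ stays on $\mathcal G_p$ until $p\lm$ first reaches $\be_1$. Hence it never reaches that value, and {\bf(H)} fails.

Next we claim that $\eps$ is bounded below along the curve over $[0,\lm_1)$, uniformly for large $p$. This is true on $\mathcal G_p$. If the claim failed, then by continuity, for every small $\bar\eps$ there would be stable solutions with $p_n\to+\infty$, $\eps_n=\bar\eps$ and $p_n\lm_n\ge\be_1$. Their limit would be a stable mean field solution with $\eps=\bar\eps$ and $m\ge\be_1>8\pi$. Letting $\bar\eps\to0$, we contradict Proposition \ref{blow}$(b)$. The claim follows, and Proposition \ref{blow}$(a)$ gives $\al_{\lm_1}\to1$.

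\medskip
\noindent{\bf STEP 2: coexistence.} Consider the values $\lm\in[0,\be_1/p]$ for which some variational solution is not on $\mathcal G_p$. They form a closed set, by Lemma \ref{basic}$(a)$ and because limits of minimizers are minimizers. This set contains $\be_1/p$ and does not contain $0$. Let $\lm_c>0$ be its minimum.

For $\lm<\lm_c$ the only variational solution is the one on $\mathcal G_p$. By continuity, the point $\rho^-$ of $\mathcal G_p$ over $\lm_c$ is variational. By the definition of $\lm_c$ there is a second variational solution $\rho^+$, not on $\mathcal G_p$. Now \eqref{dich} gives $p\lm_c\to8\pi$, so $\lm_c<\lm_1$. Both solutions are positive by Theorem \ref{th3}. Moreover $\rho^-\to\rho_{8\pi}$ uniformly, while $\rho^+$ concentrates, along subsequences, at maximum points of $\tau$.

\medskip
\noindent{\bf STEP 3: asymptotics.} Write $(p+1)\lm_c=8\pi(1+s)$, so that $s\to0$. Put $\Theta=\Theta(\om)$ and $\ell=-1-\log\pi-4\pi\max\tau$. With $\Phi$ as in \eqref{Phi},
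$$
\min\Phi=\Phi(\rho^-)=\ell-\Theta+o(1).
$$
Let $S^+=S(\rho^+)\ge0$. Jensen's inequality gives $\ino(\rho^+)^{1+1/p}\ge e^{S^+/p}$, and Lemma \ref{A2} gives $S^+-8\pi E^+\to\ell$. Therefore
$$
\ell-\Theta+o(1)=\Phi(\rho^+)\ge\frac{(S^+)^2}{2p}-sS^++\ell+o(1).
$$
Since $\Theta>0$, we get $s>0$ and
\begin{equation}\label{lower}
\frac{ps^2}2\ge\Theta+\frac{(S^+-ps)^2}{2p}+o(1).
\end{equation}

For the opposite bound we use the densities $\rho^t$ of Lemma \ref{A2} with $t=\sqrt{2\Theta p}$. Rescaling gives $\ino(\rho^t)^{1+1/p}=e^{t/p}\big(1+\frac{c_*+o(1)}p\big)$, and so
$$
p\Big(\ino(\rho^t)^{1+\frac1p}-1\Big)=S(\rho^t)+\frac{t^2}{2p}+o(1).
$$
Hence
$$
\ell-\Theta+o(1)\le\Phi(\rho^t)=\ell+\Theta-s\sqrt{2\Theta p}+o(1),
$$
that is, $s\sqrt p\le\sqrt{2\Theta}+o(1)$. Together with \eqref{lower}, this gives $s\sqrt p\to\sqrt{2\Theta}$ and $S^+=\sqrt{2\Theta p}+o(\sqrt p)$. Since $8\pi E^+=S^++O(1)$, the proof is complete.
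\end{proof}

\appendix
\section{Variational solutions}

We recall from \cite{BeBr} that $J_\lm$ has a minimizer for every $\lm\ge0$, and that each minimizer has the form $\rho=(\al+\lm G[\rho])_+^p$.

\begin{lemma}\label{A1}
Variational solutions are stable, whatever the sign of $\al$.
\end{lemma}

\begin{proof}
Let $\lm>0$. By density it suffices to consider a bounded $\phi\in\HH_V$. Put $u_t=\al+\lm\psi+t\phi+c(t)$ and $\rho_t=(u_t)_+^p$, where $c(t)$ is chosen so that $\ino\rho_t=1$. Then $c(0)=c'(0)=0$, $\lm\dot\rho_0=V\phi$, and
$$
\frac d{dt}J_\lm(\rho_t)=\ino\big(u_t-\lm G[\rho_t]\big)\dot\rho_t .
$$
We differentiate once more at $t=0$. Since $u_0-\lm G[\rho_0]=\al$ and $\ino\ddot\rho_0=0$, minimality gives $\ino V\phi\,G[V\phi]\le\ino V\phi^2$. Hence
$$
\ino V\phi^2=\ino\nabla\phi\cdot\nabla G[V\phi]\le\|\nabla\phi\|_2\Big(\ino V\phi^2\Big)^{\frac12},
$$
which shows that $Q(\phi)\ge0$.
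\end{proof}

\begin{lemma}\label{A2}
Let $\eps\to0$, $t=\log\eps^{-2}$ and $x_\eps\to x_\infty\in\om$. Let $\rho$ be probability densities on $\om$ such that $\widehat\rho(y)=\eps^2\rho(x_\eps+\eps y)$ is bounded by $C(2+|y|)^{-7/2}$ and converges pointwise to $\varrho=e^{U_\infty}/8\pi$. Then, with $c_*=-2-\log8\pi$,
$$
S(\rho)=t+c_*+o(1),\qquad S(\rho)-8\pi\EE(\rho)\to-1-\log\pi-4\pi\tau(x_\infty).
$$
This applies to the solutions in Proposition \ref{blow}$(b)$. It also applies to the normalized restriction $\rho^t$ to $\om$ of $\eps^{-2}\varrho(\frac{x-\bar x}\eps)$, where $\bar x$ is a maximum point of $\tau$.
\end{lemma}

\begin{proof}
We have $S(\rho)=t+\int\widehat\rho\log\widehat\rho$ and
$$
\EE(\rho)=\frac t{8\pi}-\frac1{4\pi}\iint\log|y-y'|\,\widehat\rho(y)\widehat\rho(y')\,dy\,dy'+\frac12\ino\ino g(x,x')\rho(x)\rho(x')\,dx\,dx' .
$$
The last term tends to $\frac12\tau(x_\infty)$, by \eqref{greg} and the decay of $\widehat\rho$. The other integrals converge by dominated convergence. Their limits follow from the elementary identities
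$$
\int\varrho\log\varrho=c_*,\qquad\int\log|y-y'|\,\varrho(y')\,dy'=\tfrac12\log(8+|y|^2),\qquad\int\varrho\log(8+|y|^2)=1+\log8 .\qedhere
$$
\end{proof}

\end{document}
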